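\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cac}{{\mathcal C}}
\newcommand{\cj}{{\mathcal J}}
\newcommand{\cq}{{\mathcal Q}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\der}{\delta}
\newcommand{\yti}{\tilde y}
\newcommand{\dist}{\mathbf{d}_h}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rough Volterra equations]{Rough Volterra equations: a proof by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

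\begin{abstract}
We give one short proof for the three existence and uniqueness theorems of Deya and Tindel on Volterra equations driven by a $\ga$-H\"older signal: the Young case, the Young case with a singular kernel, and the rough case $1/3<\ga\le 1/2$. The equation is solved on the whole time interval by a single contraction, built on one application of the sewing lemma. In the rough case this yields a global solution, where the original one was local. In the singular case, uniqueness was stated for a $\cac^1$ coefficient but proved for a $\cac^2$ one. We obtain it under an intermediate assumption, and show that it fails in $\cac^1$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a horizon $T>0$, a point $a\in\R^d$ and a $\ga$-H\"older path $x:[0,T]\to\R^n$. This note is concerned with the Volterra equation
\begin{equation}\label{eq:volterra}
y_t=a+\int_0^t\si(t,u,y_u)\,dx_u,\qquad t\in[0,T],
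\end{equation}
whose coefficient $\si$ takes its values in the space $\R^{d,n}$ of $d\times n$ matrices.

\smallskip

Such equations were first studied for Brownian and semimartingale signals \cite{BM,Pr}. Deya and Tindel \cite{DT1} solved them pathwise with Gubinelli's algebraic integration \cite{Gu}. Later treatments bring in further tools: fractional calculus in the Young case \cite{BR} and, for coefficients of product form $k(t,u)\psi(y)$, convolutional increments \cite{DT2}, paracontrolled distributions \cite{PT}, or Volterra rough paths with a sewing lemma of their own \cite{HT,BK}. The last two theories also handle a rough signal and a singular kernel simultaneously, which we do not attempt. Our aim is to show that the results of \cite{DT1} follow from the ordinary sewing lemma in a few pages. We use no result of \cite{DT1}, and no existence or stability theorem for rough differential equations.

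\smallskip

There are three cases. Numbers refer to the arXiv version of \cite{DT1}.

\smallskip
\noindent
{\it (i) The Young case.} For $\ga>1/2$ and $\si$ regular, there is a unique global solution \cite[Theorem 3.4]{DT1}. This is our Theorem \ref{thm:young}.

\smallskip
\noindent
{\it (ii) The Young singular case.} The same is asserted in \cite[Theorem 4.6]{DT1} for $\si(t,u,y)=(t-u)^{-\al}\psi(y)$, with $\ga-\al>1/2$ and $\psi\in\cac^{1,b}$. However, the proof given there applies to $\psi$ an inequality of \cite[Lemma 3.7]{DT1} which requires a bounded second derivative. Our Theorem \ref{thm:singular} gives existence for $\psi\in\cac^{1,b}$, and uniqueness under an assumption weaker than $\psi\in\cac^{2,b}$. Uniqueness for all $\psi\in\cac^{1,b}$ is false (Proposition \ref{prop:counter}).

\smallskip
\noindent
{\it (iii) The rough case.} For $\ga>1/3$, a unique solution on a small interval is obtained in \cite[Theorem 5.6]{DT1}, and \cite[Section 5.3]{DT1} explains why the method does not extend it. Under the same hypotheses, our Theorem \ref{thm:rough} gives the solution on all of $[0,T]$. Global results are known for product coefficients \cite{DT2,PT,HT}, but we know of none for a general $\si$.

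\smallskip

The strategy is the following. We choose a small scale $h$, and we measure a path on $[0,T]$ only through its increments over windows of length at most $h$, in units in which a window has length one. On the unit ball of this norm, an ordinary integral $\int f(u,y_u)\,dx_u$ has size $h^\ga$, wherever the window lies. This is our only nonlinear estimate, because the difference of two such integrals is an integral of the same type in more variables. The passage from ordinary integrals to Volterra integrals is linear, and it costs a factor $h^{\ga-1}$, $h^{-\al}$ or $h^{2\ga-1}$ in the respective cases. The Volterra integral therefore has size
\[
\text{(i)}\ \ h^{2\ga-1},\qquad\text{(ii)}\ \ h^{\ga-\al},\qquad\text{(iii)}\ \ h^{3\ga-1},
\]
and for small $h$ we get a contraction on $[0,T]$ directly. This removes the patching of local solutions, the dyadic analysis of singular Riemann sums and the estimates on double differences of $\si$, which make up most of the original proofs.

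\smallskip

The ingredients are classical, and our contribution is the way they are combined. Freezing the first variable of $\si$ is already done in \cite{DT1}, and is the starting point of \cite{HT}. Estimates restricted to short lags appear in \cite{Da} and \cite[Chapter 8]{FH}, and smallness is obtained by rescaling in \cite{GIP,PT}. Exponential weights go back to Bielecki \cite{Bi}. They are used for Young Volterra equations in \cite{BR}, and together with short lags, for equations without memory, in \cite{CGZ}. Writing a difference of coefficients as a product is standard \cite{Gu,FH}. The singular integral is treated with Marchaud's formula \cite{SKM}, and our counterexample adapts an idea of Davie \cite{Da}.

\smallskip

Section \ref{sec:alg} contains the estimate for ordinary integrals and the fixed point principle. Sections \ref{sec:young}, \ref{sec:singular} and \ref{sec:rough} deal with the three cases. The Appendix treats unbounded coefficients and gives the counterexample.

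\smallskip

We close with some notation. For a function $f$ on a convex set, an integer $l\ge0$ and $\theta\in(0,1]$, put
\[
|f|_{l,\theta}=\sum_{i=0}^l\norm{D^if}_\infty+\sup_{\xi\ne\xi'}\frac{|D^lf(\xi)-D^lf(\xi')|}{|\xi-\xi'|^\theta}.
\]
We write $f\in\cac^{l,b}$ if $f,Df,\dots,D^lf$ exist and are bounded, and $f\in\cac^{l,b,\theta}$ if $|f|_{l,\theta}<\infty$. The bounds on $f,\dots,D^lf$ control $|f|_{l-1,\theta}$ for every $\theta$. The function itself is thus bounded, as in the proofs of \cite{DT1}; Section \ref{sec:unbounded} shows that the conclusions of \cite{DT1} do not depend on this convention. The derivative in the $j$-th variable is $D_j$, and $\si^t=\si(t,\cdot,\cdot)$.

\section{Algebraic integration at a fixed scale}\label{sec:alg}

\subsection{Increments}
For a path $y$ and a function $A$ of two times, let $\der y_{st}=y_t-y_s$ and $\der A_{sut}=A_{st}-A_{su}-A_{ut}$. The space of $\rho$-H\"older paths on $[0,T]$ is $\cac_1^\rho$. We recall the sewing lemma \cite{Gu,FP}, with Young's argument \cite{Yo}.

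\begin{lemma}\label{lem:sewing}
Let $\mu>1$, and suppose that $|\der A_{sut}|\le K(t-s)^\mu$ for all $s\le u\le t$ in an interval. Then the sums $\sum_iA_{t_it_{i+1}}$ over partitions of $[s,t]$ converge, as the mesh tends to $0$, to the increment $\der Z_{st}$ of a path $Z$, and $|\der Z_{st}-A_{st}|\le c_\mu K(t-s)^\mu$.
\end{lemma}

\begin{proof}
If a partition has $l$ interior points, one of them has its two neighbours within $2(t-s)/l$ of each other. Deleting it changes the sum by at most $K(2(t-s)/l)^\mu$. Hence every sum is within $c_\mu K(t-s)^\mu$ of $A_{st}$, where $c_\mu=\sum_{l\ge1}(2/l)^\mu$. Applying this on each interval of a partition of mesh $\ep$, we see that refining it changes the sum by at most $c_\mu K(t-s)\ep^{\mu-1}$. So the sums converge, and their limit is additive.
\end{proof}

\subsection{Controlled processes}
We treat two regimes together, indexed by $m\in\{1,2\}$.

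\smallskip
\noindent
{\it Young regime, $m=1$.} Here $1/2<\ga\le1$ and $0<\rho\le\ga$, and we set $\cq^\rho=\cac_1^\rho$. Only Section \ref{sec:singular} needs $\rho<\ga$.

\smallskip
\noindent
{\it Rough regime, $m=2$.} Here $1/3<\ga\le1/2$ and $\rho=\ga$. The signal comes with a L\'evy area, that is, a function $x^2$ such that
\[
|x^2_{st}|\le c(t-s)^{2\ga},\qquad \der x^2_{sut}=\der x_{su}\otimes\der x_{ut}.
\]
The space $\cq^\ga$ consists of the couples $(y,y')$ of $\ga$-H\"older paths such that $r^y_{st}:=\der y_{st}-y'_s\,\der x_{st}$ is $O((t-s)^{2\ga})$. We write $y$ for the couple. Constants and the path $u\mapsto u$ are given the derivative $0$.

\smallskip

In both regimes $m\ga\le1<(m+1)\ga$. Throughout this section, $\theta\in(0,1]$ is such that
\begin{equation}\label{eq:mu}
\mu:=\ga+(m-1+\theta)\rho>1.
\end{equation}
For $Y\in\cq^\rho$ and an $\R^{d,n}$-valued function $g$, the integral $Z=\int_0^\cdot g(Y)\,dx$ is defined as usual. It is the limit of the Riemann sums of
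\begin{equation}\label{eq:germ}
A_{st}=g(Y_s)\,\der x_{st}\quad(m=1),\qquad A_{st}=g(Y_s)\,\der x_{st}+G_s\cdot x^2_{st}\quad(m=2),
\end{equation}
where $G_s=Dg(Y_s)\circ Y'_s$ and $G_s\cdot(p\otimes q)=(G_sp)q$. When $m=2$, its derivative is $Z'=g(Y)$.

\subsection{Computations at scale $h$}
Let $h=T/N\le1$ with $N$ an integer, and let $1\le k\le N$. Constants $c$ may depend on $T$, on the signal, on the exponents and dimensions, and on $a,\si,\psi$, but \emph{never on $h$ or $k$}. Set
\[
\Delta_k=\{(s,t):\ 0\le s\le t\le kh,\ t-s\le h\},\qquad \om=\frac{t-s}{h}\in[0,1].
\]
We call $\norm{y}_{\rho,k}$ the least $M$ such that, for all $(s,t)\in\Delta_k$,
\[
|\der y_{st}|\le M\om^\rho
\]
and, if $m=2$, also
\[
h^\ga|y'_t|\le M,\qquad h^\ga|\der y'_{st}|\le M\om^\ga,\qquad |r^y_{st}|\le M\om^{2\ga}.
\]
For fixed $h$, the norm $|y_0|+\norm{y}_{\rho,N}$ is equivalent to the usual complete norm of $\cq^\rho$. For fixed $y\in\cq^\rho$, we have $\norm{y}_{\rho,N}=O(h^\rho)$ as $h\to0$. Adding up the increments over successive windows gives
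\begin{equation}\label{eq:sum}
|y_t-y_0|\le\sum_{j=1}^k\norm{y}_{\rho,j}\le N\norm{y}_{\rho,k}\qquad\text{for }t\le kh.
\end{equation}

Here is the nonlinear estimate announced in the introduction.

\begin{lemma}\label{lem:integral}
Suppose that $\norm{Y}_{\rho,k}\le4$, and that $|g|_{m-1,\theta}<\infty$ on a convex set containing $Y([0,kh])$. Then $Z=\int_0^\cdot g(Y)\,dx$ exists on $[0,kh]$, and
\[
\norm{Z}_{\ga,k}\le c\,h^\ga\,|g|_{m-1,\theta}.
\]
\end{lemma}

\begin{proof}
We may assume $|g|_{m-1,\theta}=1$. Let $(s,t)\in\Delta_k$ and $u\in[s,t]$, so that $|\der x_{ut}|\le ch^\ga\om^\ga$ and, if $m=2$, $|x^2_{ut}|\le ch^{2\ga}\om^{2\ga}$. If $m=1$, then
\[
\der A_{sut}=-\der(g(Y))_{su}\,\der x_{ut},\qquad|\der(g(Y))_{su}|\le c\,\om^{\theta\rho}.
\]
If $m=2$, then $\der A_{sut}=-R_{su}\,\der x_{ut}-\der G_{su}\cdot x^2_{ut}$, where
\begin{align*}
R_{su}&=\big[\der(g(Y))_{su}-Dg(Y_s)\,\der Y_{su}\big]+Dg(Y_s)\,r^Y_{su},\\
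\der G_{su}&=\der(Dg(Y))_{su}\circ Y'_u+Dg(Y_s)\circ\der Y'_{su}.
\end{align*}
Here $|R_{su}|\le c\,\om^{(1+\theta)\ga}$ by Taylor's formula, and $|\der G_{su}|\le ch^{-\ga}\om^{\theta\ga}$.

In both regimes we find $|\der A_{sut}|\le ch^\ga\om^\mu$. Lemma \ref{lem:sewing}, applied on windows of length $h$ with $K=ch^{\ga-\mu}$, yields
\[
|\der Z_{st}-A_{st}|\le ch^\ga\om^\mu\le ch^\ga\om^{m\ga}.
\]
The first term of $A_{st}$ is at most $ch^\ga\om^\ga$, and the second, if present, is at most $ch^\ga\om^{2\ga}$. This gives the bounds on $\der Z$ and $r^Z$. Finally, if $m=2$, then $|Z'_t|\le1$ and $|\der Z'_{st}|\le4\om^\ga$.
\end{proof}

We shall work in the complete metric space
\[
B_h=\{y\in\cq^\rho:\ y_0=a,\ \norm{y}_{\rho,N}\le1\},\qquad \dist(y,\yti)=\max_{1\le k\le N}2^{-k}\norm{y-\yti}_{\rho,k}.
\]
Note that the distance is weighted and the ball is not. For $f:[0,T]\times\R^d\to\R^{d,n}$, set $\cj^f(y)=\int_0^\cdot f(u,y_u)\,dx_u$. This expression is linear in $f$.

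\begin{proposition}\label{prop:ordinary}
For $y,\yti\in B_h$ and $1\le k\le N$,
\begin{align}
\norm{\cj^f(y)}_{\ga,k}&\le c\,h^\ga\,|f|_{m-1,\theta},\label{eq:bound}\\
\norm{\cj^f(y)-\cj^f(\yti)}_{\ga,k}&\le c\,h^\ga\,|f|_{m,\theta}\;2^k\,\dist(y,\yti).\label{eq:lip}
\end{align}
\end{proposition}

\begin{proof}
The path $u\mapsto u$ has seminorm at most $h\le1$, so \eqref{eq:bound} is Lemma \ref{lem:integral} for $Y_u=(u,y_u)$.

For \eqref{eq:lip}, assume $y\ne\yti$, and put $\la=2^k\dist(y,\yti)$ and $v=(y-\yti)/\la$. Then $\norm{v}_{\rho,j}\le2^{j-k}$ for all $j$, so $|v|<2$ on $[0,kh]$ by \eqref{eq:sum}. The function
\[
g(u,\xi,\tilde\xi,\zeta)=\int_0^1D_2f\big(u,\tilde\xi+r(\xi-\tilde\xi)\big)\,\zeta\,dr
\]
satisfies $|g|_{m-1,\theta}\le c|f|_{m,\theta}$ on $\{|\zeta|<2\}$, and
\[
f(u,\xi)-f(u,\tilde\xi)=\la\,g\big(u,\xi,\tilde\xi,(\xi-\tilde\xi)/\la\big).
\]
Insert this identity, and its derivative if $m=2$, in \eqref{eq:germ}. We get $\cj^f(y)-\cj^f(\yti)=\la\int_0^\cdot g(Y)\,dx$ with $Y_u=(u,y_u,\yti_u,v_u)$. Since $\norm{Y}_{\rho,k}\le4$, Lemma \ref{lem:integral} applies again.
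\end{proof}

\begin{lemma}\label{lem:fixed}
Let $\Gamma$ be a map defined on $\{y\in\cq^\rho:y_0=a\}$, with $\Gamma(y)_0=a$. Suppose there is $\nu>0$ such that, for all $h$, $k$ and $y,\yti\in B_h$,
\begin{equation}\label{eq:criterion}
\norm{\Gamma(y)}_{\rho,k}\le ch^\nu,\qquad\norm{\Gamma(y)-\Gamma(\yti)}_{\rho,k}\le ch^\nu\,2^k\,\dist(y,\yti).
\end{equation}
Then $\Gamma$ has exactly one fixed point.
\end{lemma}

\begin{proof}
As soon as $ch^\nu\le1/2$, the map $\Gamma$ sends $B_h$ into itself and is a strict contraction there. It thus has exactly one fixed point in $B_h$. Any two fixed points lie in $B_h$ for small $h$, because their seminorms are $O(h^\rho)$.
\end{proof}

\section{The Young case}\label{sec:young}

In this section $\rho=\ga$. As in \cite{DT1}, a solution of \eqref{eq:volterra} is a fixed point in $\cq^\ga$ of the map
\begin{equation}\label{eq:Gamma}
\Gamma(y)_t=a+\cj^{\si^t}(y)_t,\qquad\text{with }\ \Gamma(y)'_t=\si(t,t,y_t)\ \text{ if }m=2.
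\end{equation}

\begin{theorem}\label{thm:young}
Let $x\in\cac_1^\ga$ with $\ga>1/2$. Let $\si\in\cac^{2,b,\ka}([0,T]^2\times\R^d;\R^{d,n})$, where $\ka\in(0,1)$ satisfies $\ka(1+\ga)>1$ or $\ga(1+\ka)>1$. Then \eqref{eq:volterra} has a unique solution in $\cac_1^\ga([0,T];\R^d)$.
\end{theorem}

The first condition on $\ka$ is the one stated in \cite{DT1}, and the second is the one used in the proof there. The next two statements hold in both regimes, and will serve again in Section \ref{sec:rough}. The first one accounts for all the memory in the equation.

\begin{lemma}\label{lem:diagonal}
Let $(z^\tau)_{\tau\in[0,T]}$ be elements of $\cq^\ga$ such that $z^\tau_0=0$ and
\[
\norm{z^\tau}_{\ga,k}\le M,\qquad\norm{z^\tau-z^{\tau'}}_{\ga,k}\le M|\tau-\tau'|^{m\ga}.
\]
Set $w_t=z^t_t$, and $w'_t=(z^t)'_t$ if $m=2$. Then $\norm{w}_{\ga,k}\le(1+T)\,h^{m\ga-1}M$.
\end{lemma}

\begin{proof}
Let $(s,t)\in\Delta_k$ and $e=z^t-z^s$. Then $\der w_{st}=\der(z^s)_{st}+e_t$ and, if $m=2$,
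\[
h^\ga|w'_t|\le M,\qquad\der w'_{st}=\der(z^s)'_{st}+e'_t,\qquad r^w_{st}=r^{z^s}_{st}+e_t.
\]
By \eqref{eq:sum} and the definition of the seminorm, both $|e_t|$ and $h^\ga|e'_t|$ are at most
\[
N\norm{e}_{\ga,k}\le NM(h\om)^{m\ga}=Th^{m\ga-1}M\om^{m\ga}.
\]
Hence $\norm{w}_{\ga,k}\le M+Th^{m\ga-1}M$, and $h^{m\ga-1}\ge1$.
\end{proof}

\begin{proposition}\label{prop:regular}
Let $m\in\{1,2\}$, and let $\theta\in(0,1]$ satisfy $(m+\theta)\ga>1$. Suppose that
\begin{equation}\label{eq:H}
|\si^t|_{m,\theta}\le c,\qquad|\si^t-\si^s|_{m,\theta}\le c|t-s|^{m\ga}\qquad\text{for }s,t\in[0,T].
\end{equation}
Then \eqref{eq:volterra} has a unique solution in $\cq^\ga$ on $[0,T]$.
\end{proposition}

\begin{proof}
Let $y,\yti\in B_h$, and apply Proposition \ref{prop:ordinary} to $f=\si^\tau$ and to $f=\si^\tau-\si^{\tau'}$. By linearity in $f$, the families
\[
z^\tau=\cj^{\si^\tau}(y)\qquad\text{and}\qquad z^\tau=\cj^{\si^\tau}(y)-\cj^{\si^\tau}(\yti)
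\]
satisfy the assumptions of Lemma \ref{lem:diagonal}, with $M=ch^\ga$ and $M=ch^\ga2^k\dist(y,\yti)$ respectively. Their diagonals are $\Gamma(y)-a$ and $\Gamma(y)-\Gamma(\yti)$. So \eqref{eq:criterion} holds with $\nu=(m+1)\ga-1>0$.
\end{proof}

The identity $\si^t-\si^s=\int_s^tD_1\si(r,\cdot,\cdot)\,dr$, together with $m\ga\le1$, shows that
\begin{equation}\label{eq:mean}
\si\in\cac^{m+1,b,\ka}\quad\Longrightarrow\quad\text{\eqref{eq:H} holds with }\theta=\ka.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:young}]
We use Proposition \ref{prop:regular} with $m=1$. If $\ga(1+\ka)>1$, take $\theta=\ka$ and apply \eqref{eq:mean}. Otherwise $\ka(1+\ga)>1\ge\ga(1+\ka)$, so $\ka>\ga$. The function $\si^t-\si^s$ and its first two derivatives are bounded by $c|t-s|^\ka$, so \eqref{eq:H} then holds with $\theta=1$.
\end{proof}

\section{The Young singular case}\label{sec:singular}

We now take $m=1$ and $0<\al<\ga$, and consider
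\begin{equation}\label{eq:singular}
y_t=a+\int_0^t(t-u)^{-\al}\psi(y_u)\,dx_u.
\end{equation}
As in \cite{DT1}, the integral is the limit as $\ep\to0$ of the Young integrals over $[0,t-\ep]$.

\subsection{Singular integrals}
Let $z\in\cac_1^\ga$ with $z_0=0$. Extend it by $0$ to negative times, and set
\[
(Lz)_t=\al\int_0^\infty\frac{z_t-z_{t-r}}{r^{1+\al}}\,dr.
\]
Up to a constant, this is the Marchaud derivative of $z$. The next lemma records two of its classical properties \cite{SKM} in the form we need.

\begin{lemma}\label{lem:marchaud}
{\rm (a)} We have $\norm{Lz}_{\ga-\al,k}\le c\,h^{-\al}\norm{z}_{\ga,k}$.

{\rm (b)} If $\phi\in\cac_1^\eta$ with $\eta+\ga>1$, and $z=\int_0^\cdot\phi\,dx$, then $\int_0^t(t-u)^{-\al}\phi_u\,dx_u$ exists and equals $(Lz)_t$.
\end{lemma}

\begin{proof}
(a) Let $(s,t)\in\Delta_k$. The quantity $z_t-z_{t-r}-z_s+z_{s-r}$ is a difference of two increments of $z$ over intervals of length $r\wedge(t-s)\le h$. Therefore
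\[
|\der(Lz)_{st}|\le2\al\,\frac{\norm{z}_{\ga,k}}{h^\ga}\int_0^\infty\frac{(r\wedge(t-s))^\ga}{r^{1+\al}}\,dr=c\,h^{-\al}\norm{z}_{\ga,k}\,\om^{\ga-\al}.
\]

(b) Lemma \ref{lem:sewing} gives $\der z_{uv}-\phi_u\der x_{uv}=O((v-u)^{\eta+\ga})$. Comparing Riemann sums, we see that the integral over $[0,t-\ep]$ is the Stieltjes integral $\int_0^{t-\ep}(t-u)^{-\al}\,d(z_u-z_t)$. By integration by parts, it equals
\[
\ep^{-\al}(z_{t-\ep}-z_t)+t^{-\al}z_t+\al\int_\ep^t\frac{z_t-z_{t-r}}{r^{1+\al}}\,dr.
\]
The first term is $O(\ep^{\ga-\al})$, and the second is the contribution of $r>t$ to $(Lz)_t$.
\end{proof}

\subsection{Solving the equation}

\begin{theorem}\label{thm:singular}
Let $x\in\cac_1^\ga$ with $\ga\in(1/2,1)$, let $\al>0$ with $\ga-\al>1/2$, and let $\psi\in\cac^{1,b}(\R^d;\R^{d,n})$. For every $\ka\in(1-(\ga-\al),\ga-\al)$, equation \eqref{eq:singular} has a solution in $\cac_1^\ka([0,T];\R^d)$. It is unique if $\psi\in\cac^{2,b}$, and more generally if $\psi\in\cac^{1,b,\theta}$ with $\ga+\theta(\ga-\al)>1$.
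\end{theorem}

\begin{proof}
Let $\rho=\ga-\al$. Since $\ka+\ga>1$, Lemma \ref{lem:marchaud} shows that for $y\in\cac_1^\ka$ the equation reads
\[
y=\Gamma(y):=a+L\cj^\psi(y),
\]
and that $\Gamma(y)\in\cac_1^\rho\subset\cac_1^\ka$. The solutions are thus the fixed points of $\Gamma$ in $\cac_1^\rho$. If $\psi\in\cac^{1,b,\theta}$ and $\ga+\theta\rho>1$, then Proposition \ref{prop:ordinary} and Lemma \ref{lem:marchaud}(a) give \eqref{eq:criterion} with $\nu=\ga-\al$. This proves existence and uniqueness in that case.

If only $\psi\in\cac^{1,b}$, then \eqref{eq:bound} with $\theta=1$ still gives $\Gamma(B_h)\subset B_h$ for small $h$. The set $B_h$ is convex, and compact for the uniform norm. By Schauder's theorem every continuous map of such a set into itself has a fixed point, so it remains to check continuity. By Lemma \ref{lem:sewing}, the Riemann sums converge to $\cj^\psi(y)_t$ uniformly in $y\in B_h$. Hence $\cj^\psi(y)_t$ is continuous in $y$, and so is $\Gamma(y)_t$ by \eqref{eq:bound} and dominated convergence. Finally, pointwise and uniform convergence agree on the equicontinuous set $B_h$.
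\end{proof}

Uniqueness does require an additional assumption. The following is proved in the Appendix.

\begin{proposition}\label{prop:counter}
For all $\ga,\al$ as in Theorem \ref{thm:singular}, there exist $x\in\cac_1^\ga([0,T];\R^4)$ and $\psi\in\cac^{1,b}(\R^3;\R^{3,4})$ such that \eqref{eq:singular}, with $a=0$, has two distinct Lipschitz solutions.
\end{proposition}

\section{The rough case}\label{sec:rough}

We return to equation \eqref{eq:volterra}, interpreted through \eqref{eq:Gamma} with $m=2$. No further estimate is needed.

\begin{theorem}\label{thm:rough}
Let $x\in\cac_1^\ga$, with $1/3<\ga\le1/2$, be endowed with a L\'evy area. Let $\si\in\cac^{3,b,\ka}([0,T]^2\times\R^d;\R^{d,n})$, where $\ka\in(0,1)$ and $\ga(2+\ka)>1$. Then \eqref{eq:volterra} has a unique solution in $\cq^\ga$ on $[0,T]$, and likewise on $[0,T_0]$ for every $T_0\in(0,T]$.
\end{theorem}

\begin{proof}
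By \eqref{eq:mean}, Proposition \ref{prop:regular} applies with $m=2$ and $\theta=\ka$, on any of these intervals.
\end{proof}

\begin{corollary}
Let $B$ be an $n$-dimensional fractional Brownian motion with Hurst index $H\in(1/3,1/2]$, and let $\si\in\cac^{3,b,\ka}$ with $\ka\in(0,1)$ and $H(2+\ka)>1$. Almost surely, equation \eqref{eq:volterra} driven by $B$ has a unique solution in $\cq^\ga$ on $[0,T]$, for $1/(2+\ka)<\ga<H$.
\end{corollary}

\begin{proof}
For $1/3<\ga<H$, almost every path of $B$ is $\ga$-H\"older and has a canonical L\'evy area in the sense of Section \ref{sec:alg}; see \cite{CQ} and \cite[Chapter 10]{FH}.
\end{proof}

\begin{remark}
The obstruction of \cite[Section 5.3]{DT1} comes from extending the solution step by step. The radius of the invariant ball at least doubles at each step and enters the next estimate quadratically, so the lengths of the steps are summable. Here all windows share the radius $1$. The whole past acts on a window through the term $e_t$ of Lemma \ref{lem:diagonal}, a sum of at most $T/h$ contributions of size $h^{3\ga}$. This is small because $3\ga>1$.
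\end{remark}

\section{Appendix}

\subsection{Unbounded coefficients}\label{sec:unbounded}
Suppose that in the definitions of $\cac^{l,b}$ and $\cac^{l,b,\theta}$ only the derivatives of order at least one are required to be bounded. We check that Theorems \ref{thm:young} and \ref{thm:singular} remain true, and that Theorem \ref{thm:rough} remains true for small $T_0$, which is the statement of \cite{DT1}.

Multiplying the coefficient by a smooth cutoff in $y$, equal to $1$ on a large ball around $a$, brings us back to the bounded setting. Any two solutions stay in such a ball, so uniqueness persists. The solution of the truncated equation solves the original one until it leaves the ball, which gives local existence.

It remains to prove global existence when $m=1$. For a Lipschitz function $f$, let $[f]=|f(0,a)|+\mathrm{Lip}(f)$. Let $K_h$ be the set of paths with $y_0=a$ and $\norm{y}_{\rho,k}\le2^k$ for all $k$. Take $y\in K_h$ and $A_{st}=f(s,y_s)\der x_{st}$. For $(s,t)\in\Delta_k$, we have by \eqref{eq:sum}
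\[
|A_{st}|\le c[f]2^kh^\ga\om^\ga,\qquad|\der A_{sut}|\le c[f]2^kh^\ga\om^{\ga+\rho}.
\]
Since $\ga+\rho>1$ in both theorems, Lemma \ref{lem:sewing} gives $\norm{\cj^f(y)}_{\ga,k}\le c[f]2^kh^\ga$. In the regular case $[\si^t]\le c$ and $[\si^t-\si^s]\le c|t-s|$, and in the singular case $[\psi]\le c$. So Lemma \ref{lem:diagonal} or Lemma \ref{lem:marchaud} yields $\norm{\Gamma(y)}_{\rho,k}\le ch^\nu2^k$, with the same $\nu$ as before. For small $h$ the compact convex set $K_h$ is therefore invariant, and Schauder's theorem applies as in the proof of Theorem \ref{thm:singular}.

\subsection{Proof of Proposition \ref{prop:counter}}
As in \cite{Da}, we use a signal which oscillates faster and faster near $t=0$. Identify $\R^2$ with $\C$. Fix $\theta\in(0,1-\ga)$ and put $p=(1-\al)/(1-\ga-\theta)>1$. For a real $\la$ to be chosen, set $w_0=\xi_0=0$ and
\[
w_t=t^p\exp(it^{1-p}),\qquad\xi_t=\la\,t^{\ga p}\exp(it^{1-p})=\la|w_t|^{\ga-1}w_t.
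\]
The derivative $\dot w$ is bounded, so $w$ is Lipschitz. The map $q\mapsto|q|^{\ga-1}q$ is $\ga$-H\"older on $\C$, so $\xi\in\cac_1^\ga$. With $\mathrm B$ the Beta function, let $\zeta$ be a Lipschitz path such that
\[
\dot\zeta_u=\frac1{\mathrm B(\al,1-\al)}\int_0^u(u-r)^{\al-1}\dot w_r\,dr.
\]
Fubini's theorem gives $\int_0^t(t-u)^{-\al}d\zeta_u=w_t$.

On $\R\times\C$, let $f(V,W)=V\,\overline W\,(V^2+|W|^2)^{(\theta-1)/2}$, with $f(0,0)=0$. This function is smooth away from the origin and homogeneous of degree $1+\theta$, so it is of class $\cac^1$. We multiply it by a smooth cutoff equal to $1$ on the ball of radius $2T^p$. The system
\[
V_t=\int_0^t(t-u)^{-\al}\,\mathrm{Im}\big(f(V_u,W_u)\,d\xi_u\big),\qquad W_t=\int_0^t(t-u)^{-\al}\,d\zeta_u
\]
is then of the form \eqref{eq:singular}, with $x=(\xi,\zeta)$ and $\psi\in\cac^{1,b}$.

One solution is $(V,W)=(0,w)$. To find another, note that for $u>0$
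\[
f(u^p,w_u)=2^{(\theta-1)/2}u^{\theta p}\,\overline{w_u},\qquad\mathrm{Im}(\overline{w_u}\,\dot\xi_u)=\la(1-p)u^{\ga p},
\]
and that $(\ga+\theta)p=p+\al-1$. The path $\xi$ is smooth on $(0,T]$, and a Young integral is continuous in its lower limit. For $(V_u,W_u)=(u^p,w_u)$, the first integral of the system is therefore
\[
2^{(\theta-1)/2}\la(1-p)\int_0^t(t-u)^{-\al}u^{p+\al-1}\,du=2^{(\theta-1)/2}\la(1-p)\,\mathrm B(1-\al,p+\al)\,t^p.
\]
Choose $\la$ so that this equals $t^p$. Then $(t^p,w_t)$ is a second Lipschitz solution. \qed

\end{document}
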